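\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathscr W_2}
\newcommand{\PP}{\mathcal P_2}
\newcommand{\Ph}{\mathrm P}
\newcommand{\V}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\ET}{\mathbf H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ang}{\widetilde\angle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\curv}{curv}
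\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}
\title{Sectional curvature and displacement convexity without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recast matrix displacement convexity as an inequality for the singular values of optimal transport maps. In this form it characterizes Alexandrov's bound $\curv\ge\kappa$, for every $\kappa$, among metric measure spaces that are only assumed to be Riemannian to first order. No parallel transport and no a priori bound on the Ricci or sectional curvature is needed. As an application we prove intrinsic dimensional evolution variational, HWI and Wasserstein contraction inequalities on Alexandrov spaces. Conversely, the evolution variational inequality forces the curvature bound, and on $\RCD$ spaces so does the contraction inequality.
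\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}
On a Riemannian manifold, nonnegative Ricci curvature, displacement convexity of the entropy, and Wasserstein contraction of the heat flow $(\Ph_\tau)$ are equivalent \cite{OV,CMS,vRS}. The last two properties make sense on metric measure spaces, where they lead to the $\RCD$ spaces \cite{AGSb,EKS}.

Aishwarya, Rotem and Shenfeld \cite{ARS}, building on \cite{Shen}, found a counterpart for sectional curvature. Let $\mathbf J_t$ be the Jacobi matrices of an optimal transport, written in a parallel frame. Put $\mathbf U_t=\dot{\mathbf J}_t\mathbf J_t^{-1}$ and define the entropy tensor $\ET_t=-\int_0^t\mathbf U_s\dd s$. Their main theorem says that
\[
\sec\ge0\quad\Longleftrightarrow\quad\ddot\ET_t\succeq0\quad\Longleftrightarrow\quad\ddot\ET_t\succeq\dot\ET_t^2 .
\]
On compact $n$-manifolds they deduce the evolution variational inequality (EVI)
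\begin{equation}\label{eq:ARS}
\frac12\frac{\dd}{\dd\tau}\W^2(\Ph_\tau\mu,\nu)\le n-\int\Tr\big[e^{-\ET_1}\big]\dd\Ph_\tau\mu,
\end{equation}
an HWI inequality, and a contraction inequality which again characterizes $\sec\ge0$.

Lin and Wang \cite{LW} extended the equivalence to arbitrary lower bounds on weighted intermediate Ricci curvatures of smooth manifolds. They also obtained heat flow inequalities when the manifold is compact and the bound is zero. Serres \cite{Serres} defined a block-diagonal entropy tensor on finite-dimensional Alexandrov spaces, using a parallel transport of Petrunin's type. He showed that a space which already has some lower curvature bound has $\curv\ge0$ exactly when this tensor is convex. Two other approaches are the lower-dimensional transport of Ketterer and Mondino on manifolds \cite{KM}, and the characterization of Alexandrov spaces among noncollapsed $\RCD$ spaces by Gigli's distributional curvature in the preprint \cite{OAI}. We use none of these results. All of them start from a space that has second-order structure, and we ask:
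\begin{center}
\emph{Do optimal transport and the heat flow detect a sectional curvature bound\\ on a space about whose curvature nothing is known?}
\end{center}

Throughout, $\kappa\in\R$, and $\sn_\kappa$ solves $s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$. We set $\ell_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$ and $\ell_\kappa=\infty$ otherwise. \emph{All spaces are assumed to have diameter at most $\ell_\kappa$.} We write $d_y=d(\cdot,y)$ and $c_y=c(\cdot,y)=d_y^2/2$.

\subsection{Matrix displacement convexity without frames}
The first step is to remove the frame and the time derivatives. Let $F$ be a map of a Riemannian manifold $M$, and let $x$ be joined to $y=F(x)$ by a unique minimizing geodesic of length $r<\ell_\kappa$. Define $T=T_{x,y}$ on $T_yM$ and $\mathbf K(r)$ on $T_xM$ as follows. Both fix the direction of the geodesic. On its orthogonal complement they multiply by $r/\sn_\kappa(r)$ and by $r\sn_\kappa'(r)/\sn_\kappa(r)$, respectively. Set
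\[
|\dd F|_\kappa:=\big((T\dd F)^*\,T\dd F\big)^{1/2}.
\]
For $\kappa=0$ we have $T=\Id$ and $\mathbf K=\Id$, and the eigenvalues of $|\dd F|_0$ are the singular values of $\dd F$.

\begin{thm}\label{thm:smooth}
For a smooth complete Riemannian manifold without boundary the following are equivalent.
\begin{enumerate}[(i)]
\item $\sec\ge\kappa$.
\item Let $(\mu_t)$ be a Wasserstein geodesic of compactly supported absolutely continuous measures, let $t\in(0,1)$, and let $F_i$ be the optimal map from $\mu_t$ to $\mu_i$. Then $\mu_t$-almost everywhere, with $r=d(F_0,F_1)$,
\begin{equation}\label{eq:matrix}
(1-t)|\dd F_0|_\kappa+t|\dd F_1|_\kappa\preceq(1-t)\mathbf K(tr)+t\mathbf K((1-t)r).
\end{equation}
\item The trace of \eqref{eq:matrix} holds.
\end{enumerate}
In constant curvature $\kappa$, \eqref{eq:matrix} is an equality.
\end{thm}

When the matrices $\mathbf U_s$ commute, the optimal map $F$ from $\mu_0$ to $\mu_1$ satisfies $|\dd F|_0=e^{-\ET_1}$. For $\kappa=0$, \eqref{eq:matrix} then reads $e^{-\ET_t}\succeq(1-t)\Id+te^{-\ET_1}$. The important point for us is (iii): the single number $\Tr|\dd F|_\kappa$, a nuclear norm, already detects sectional curvature. Its integral has a meaning on nonsmooth spaces, which we describe next.

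\subsection{The nuclear variation}
Let $(X,d,\m)$ be a metric measure space. Write $|\nabla f|$ for the minimal weak upper gradient and $\lip f$ for the local Lipschitz constant, and fix $o\in X$.

\begin{definition}
The space is \emph{admissible} if it is proper and geodesic, $\m$ is a Radon measure of full support with $\m(B(o,r))\le Ce^{Cr^2}$, and:
\begin{enumerate}
\item[(R1)] it is infinitesimally Hilbertian, that is, the heat flow is linear;
\item[(R2)] $|\nabla f|=\lip f$ a.e.\ for locally Lipschitz $f$, and for each $0\le\eta\in\Lip_c(X)$ the functional $f\mapsto\int\eta|\nabla f|\dd\m$ is lower semicontinuous on $\Lip_c(X)$ for $L^2$ convergence.
\end{enumerate}
\end{definition}

These are first-order conditions. Subject to the volume growth, they hold for complete manifolds with a continuous metric and a continuous positive weight, and for Carnot groups. They also hold for $\RCD(K,N)$ spaces with $N<\infty$ \cite{Cheeger,GH}. A condition like (R2) cannot be omitted, since for purely atomic $\m$ all gradients vanish.

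Let $x,y,y'\in X$, with $r=d(x,y)$ and $r'=d(x,y')$ in $(0,\ell_\kappa)$. Let $\ang yxy'$ be the comparison angle in the plane of curvature $\kappa$, taken to be $\pi$ if the perimeter is at least $2\ell_\kappa$. Put
\[
D_x(y,y'):=\big(r^2+r'^2-2rr'\cos\ang yxy'\big)^{1/2}.
\]
For the remaining values of $r,r'$ put $D_x(y,y')=|r-r'|$. If $\kappa=0$, then $D_x=d$.

\begin{definition}
Let $X$ satisfy (R1), and let $\pi$ be a coupling of $\mu\ll\m$ and $\nu$. A \emph{soft map} $p$ consists of points $y_1,\dots,y_k\in\supp\nu$ and functions $p_i\ge0$, Lipschitz on bounded sets, with $\sum_ip_i=1$. It induces the coupling $\pi_p=\sum_i(p_i\mu)\otimes\delta_{y_i}$. At a.e.\ $x$, regard the $\nabla p_i(x)$ as vectors of a Euclidean space, through their Gram matrix, and set
\[
\|\nabla p\|(x):=\max\Big\{\sum_i\ip{\nabla p_i(x)}{v_i}:\ |v_i-v_j|\le D_x(y_i,y_j)\text{ for all }i,j\Big\}.
\]
The \emph{nuclear variation} of $\pi$ is
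\[
\V(\pi):=\inf\Big\{\liminf_{j\to\infty}\int\|\nabla p^j\|\dd\mu:\ \pi_{p^j}\to\pi\text{ narrowly}\Big\}.
\]
\end{definition}

This combines Miranda's definition of $BV$ by relaxation \cite{Mir} with the total variation of measure-valued maps from the calculus of variations \cite{CCP,VL,Lav}.

Fix $N\in(1,\infty)$ and let $\lambda(r)=1+(N-1)r\sn_\kappa'(r)/\sn_\kappa(r)$, with $\lambda(0)=N$ and, if $\kappa>0$, $\lambda(\ell_\kappa)=-\infty$. Define
\[
\cE(\mu,\nu):=\sup\Big\{\int\lambda(d(x,y))\dd\pi-\V(\pi):\ \pi\text{ an optimal plan from $\mu$ to $\nu$}\Big\}.
\]
For $\kappa=0$ we have $\cE(\mu,\nu)=N-\V(\mu,\nu)$, where $\V(\mu,\nu)$ is the least nuclear variation of an optimal plan. This quantity replaces the right side of \eqref{eq:ARS}.

\subsection{Sectional curvature on nonsmooth spaces}
For $\mu=\rho\m$, let $I(\mu)=4\int|\nabla\sqrt\rho|^2\dd\m$ be the Fisher information. By a \emph{Kantorovich potential} from $\mu$ to $\nu$ we mean a locally Lipschitz $\theta$ with $\lip\theta\le C(1+d_o)$ such that $\mu$ minimizes $\mu'\mapsto\frac12\W^2(\mu',\nu)+\int\theta\dd\mu'$ over $\PP(X)$. On a manifold the optimal map is then $\exp(\nabla\theta)$. Our main result is the following.

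\begin{thm}\label{thm:main}
Let $(X,d,\m)$ be admissible, $\kappa\in\R$ and $N\in(1,\infty)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has $\curv\ge\kappa$ in the sense of Alexandrov, and $\Delta c_y\le\lambda(d_y)$ in the sense of distributions for every $y$.
\item For every $\mu=\rho\m\in\PP(X)$ with $I(\mu)<\infty$ and every compactly supported $\nu$, there is a Kantorovich potential $\theta$ with
\begin{equation}\label{eq:tangent}
\int\ip{\nabla\theta}{\nabla\rho}\dd\m\le\cE(\mu,\nu).
\end{equation}
\item For every $\mu,\nu\in\PP(X)$ such that $\mu$ has a density in $L^2(\m)$, and for a.e.\ $\tau>0$,
\begin{equation}\label{eq:EVI}
\frac12\frac{\dd}{\dd\tau}\W^2(\Ph_\tau\mu,\nu)\le\cE(\Ph_\tau\mu,\nu).
\end{equation}
\end{enumerate}
If $\m=\mathcal H^n$ and $N=n$ is an integer, then each of these is equivalent to $\curv\ge\kappa$ alone.
\end{thm}

For $\kappa=0$, \eqref{eq:tangent} says $\V(\mu,\nu)\le N+\int\rho\,\Delta\theta$. This is matrix displacement convexity in tangent-line form. Its model is the inequality $\Tr e^{-\ET_1}\le n-\Tr\dot\ET_0$, from which \eqref{eq:ARS} is derived. The next result identifies $\V$ and shows that the theorem is sharp.

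\begin{prop}\label{prop:identify}
Let $M$ be a smooth complete $n$-manifold with its volume measure.
\begin{enumerate}[(a)]
\item Let $\mu$ have a continuous density. Let $\pi$ be induced by a map $F$ which, at $\mu$-a.e.\ $x$, is approximately differentiable with $F(x)$ outside the cut locus of $x$. Then $\V(\pi)\ge\int\Tr|\dd F|_\kappa\dd\mu$.
\item Let $M$ be simply connected of constant curvature $\kappa$, and let $N=n$. If in addition $\rho\in\Lip_c(M)$ and $d<\ell_\kappa$ on $\supp\mu\times\supp\nu$, then \eqref{eq:tangent} is an equality.
\end{enumerate}
\end{prop}

Thus on flat manifolds \eqref{eq:EVI} implies \eqref{eq:ARS}. In addition, $\V$ counts the jumps of the optimal map, which the entropy tensor does not see. Jumps drive the proof of Theorem \ref{thm:main}: across a jump, \eqref{eq:tangent} reduces to Toponogov's hinge comparison.

\subsection{Intrinsic dimensional functional inequalities}
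The chord form \eqref{eq:matrix} also has a nonsmooth version.

\begin{cor}[Displacement convexity and HWI]\label{cor:HWI}
Let $X$ satisfy the conditions of Theorem \ref{thm:main} with $\kappa=0$. For $\mu,\nu_0,\nu_1\in\PP(X)$ with $I(\mu)<\infty$, and $t\in[0,1]$,
\[
(1-t)\V(\mu,\nu_0)+t\V(\mu,\nu_1)\le N+\sqrt{\delta\, I(\mu)},
\]
where $\delta=(1-t)\W^2(\mu,\nu_0)+t\W^2(\mu,\nu_1)-t(1-t)\W^2(\nu_0,\nu_1)$.
\end{cor}

If $\mu$ is the point at time $t$ on a geodesic from $\nu_0$ to $\nu_1$, then $\delta=0$. For $t=1$ we obtain the HWI inequality $\V(\mu,\nu)\le N+\W(\mu,\nu)\sqrt{I(\mu)}$.

\begin{thm}[Wasserstein contraction]\label{thm:contraction}
Let $X$ be an Alexandrov space of dimension $n\ge2$ with $\curv\ge\kappa$, and take $\m=\mathcal H^n$ and $N=n$.
\begin{enumerate}[(a)]
\item For all compactly supported probability measures $\mu,\nu$ and a.e.\ $\tau>0$,
\begin{equation}\label{eq:contr}
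\frac12\frac{\dd}{\dd\tau}\W^2(\Ph_\tau\mu,\Ph_\tau\nu)\le\cE(\Ph_\tau\mu,\Ph_\tau\nu)+\cE(\Ph_\tau\nu,\Ph_\tau\mu).
\end{equation}
\item If $X$ is compact and $\mu,\nu$ have densities with Lipschitz square roots, then \eqref{eq:contr} holds at $\tau=0$ for the upper right derivative.
\end{enumerate}
\end{thm}

On a manifold with $\kappa=0$, Proposition \ref{prop:identify} bounds the right side of \eqref{eq:contr} by $-4\int\Tr[\sinh^2(\frac12\log|\dd F|_0)]\dd\Ph_\tau\mu$. This is the remainder of \cite{ARS} with $-\log|\dd F|_0$ in place of $\ET_1$.

\begin{thm}[Contraction characterizes the curvature bound]\label{thm:converse}
Let $N\in(1,\infty)$ and $K\in\R$ be arbitrary.
\begin{enumerate}[(a)]
\item An $\RCD(K,\infty)$ space satisfying the conclusion of Theorem \ref{thm:contraction}(a) with $\kappa=0$ has $\curv\ge0$.
\item For any $\kappa$ and $N'<\infty$, a compact $\RCD(K,N')$ space satisfying the conclusion of Theorem \ref{thm:contraction}(b) has $\curv\ge\kappa$.
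\end{enumerate}
\end{thm}

\begin{rem}
When the matrices $\mathbf U_s$ do not commute, $\Tr|\dd F|_0$ and $\Tr e^{-\ET_1}$ are different quantities, and we claim no inequality between them. Also, for $\kappa\ne0$ our converse to contraction uses the inequality at $\tau=0$. We do not know whether its validity at positive times suffices on singular spaces.
\end{rem}

\subsection*{Organization of paper}
Section \ref{sec:main} contains the proofs of Theorem \ref{thm:smooth}, Proposition \ref{prop:identify} and Theorem \ref{thm:main}. Corollary \ref{cor:HWI} and Theorem \ref{thm:contraction} are derived in Section \ref{sec:ineq}. Theorem \ref{thm:converse} is proved in Section \ref{sec:converse}.

\section{Sectional curvature and displacement convexity}\label{sec:main}

After two preliminary subsections we treat smooth manifolds in Section \ref{sub:smooth} and admissible spaces in Section \ref{sub:main}. We use the first-order calculus of \cite{Gigli15,Gigli18}. Integrals with no indicated measure are taken against $\m$.

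\subsection{Preliminaries of metric geometry}
A complete length space has $\curv\ge\kappa$ if
\begin{equation}\label{eq:four}
\ang a_1xa_2+\ang a_2xa_3+\ang a_3xa_1\le2\pi
\end{equation}
whenever the three triangles have perimeter less than $2\ell_\kappa$ and $a_i\ne x$. Points on the sides of a geodesic triangle are then at least as far from the opposite vertex as in the model plane \cite{BGP,AKP}.

\begin{lem}\label{lem:three}
Suppose that vectors $u_1,u_2,u_3$ of a Euclidean space satisfy $|u_i|\le d(x,a_i)$ and $|u_i-u_j|\ge D_x(a_i,a_j)$. Then \eqref{eq:four} holds.
\end{lem}
\begin{proof}
Add components in three new orthogonal directions to make $|u_i|=d(x,a_i)$. The distances do not decrease, so the angle between $u_i$ and $u_j$ is at least $\ang a_ixa_j$. The three angles between three vectors add up to at most $2\pi$.
\end{proof}

On an admissible space other than a point, $|\nabla d_y|=1$ a.e. In particular the level sets of $d_y$ are null.

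\begin{lem}\label{lem:hinge}
An admissible space has $\curv\ge\kappa$ if and only if, for all $y,y'$,
\begin{equation}\label{eq:hinge}
|\nabla c_y-\nabla c_{y'}|(x)\ge D_x(y,y')\qquad\text{for a.e.\ }x.
\end{equation}
For the ``if'' part it suffices to know \eqref{eq:hinge} a.e.\ on $\{d_y\ne d_{y'}\}$.
\end{lem}
\begin{proof}
Assume $\curv\ge\kappa$. Let $\alpha=\ang yxy'$, and let $\gamma$ be a unit speed geodesic from $x$ to $y'$. By comparison, $d_y(\gamma_s)\ge d_y(x)-s\cos\alpha+o(s)$. (If the perimeter is at least $2\ell_\kappa$, apply the comparison with smaller curvatures and pass to the limit.) Hence $\lip(d_{y'}-\varepsilon d_y)(x)\ge1-\varepsilon\cos\alpha$. By (R1) and (R2), for a.e.\ $x$ and all rational $\varepsilon\in(0,1)$,
\[
1-2\varepsilon\ip{\nabla d_y}{\nabla d_{y'}}+\varepsilon^2\ge(1-\varepsilon\cos\alpha)^2.
\]
Letting $\varepsilon\to0$ gives $\ip{\nabla d_y}{\nabla d_{y'}}\le\cos\alpha$, which is \eqref{eq:hinge}.

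Conversely, suppose first that the three distances $d(x,a_i)$ are distinct. Lemma \ref{lem:three} with $u_i=\nabla c_{a_i}$ gives \eqref{eq:four} at almost every point near $x$, and hence at $x$ by continuity. The general case follows by moving the $a_i$ slightly towards $x$.
\end{proof}

We also need vector fields with divergence. The next lemma is a standard consequence of convex duality.

\begin{lem}\label{lem:dual}
Let $X$ be admissible, $g$ locally Lipschitz and $0\le\eta\in\Lip_c(X)$. Then
\[
\int\eta|\nabla g|=\sup\Big\{\int\ip{\nabla g}{Z}:\ |Z|\le\eta,\ \dv Z\in L^2(\m)\Big\}.
\]
\end{lem}
\begin{proof}
We may assume $g\in\Lip_c(X)$. The seminorm $S(f)=\int\eta|\nabla f|$ on $\Lip_c(X)$ is lower semicontinuous in $L^2$ by (R2). Hence $S(g)$ is the supremum of $\int ug$ over those $u\in L^2$ with $\int uf\le S(f)$ for all $f$. For such $u$, the Hahn--Banach theorem in $L^1(TX)$ gives $Z$ with $|Z|\le\eta$ and $\int uf=\int\ip{\nabla f}{Z}$ for all $f$. Thus $\dv Z=-u$.
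\end{proof}

\subsection{Preliminaries of optimal transport and heat flow}
Suppose couplings $\pi_j\to\pi$ narrowly and all have first marginal $\mu$. For bounded continuous $\Phi$, the conditional means $\int\Phi(y)\dd\pi_j(y|x)$ then converge weakly$^*$ in $L^\infty(\mu)$. They converge in $L^1(\mu)$ if $\pi$ is induced by a map.

\begin{lem}\label{lem:usc}
We have $\cE(\mu,\nu)\le N+C\W(\mu,\nu)$, with $C=C(\kappa,N)$. If $\nu_j\to\nu$ in $\W$ and $\supp\nu_j\subseteq\supp\nu$, then $\limsup_j\cE(\mu,\nu_j)\le\cE(\mu,\nu)$.
\end{lem}
\begin{proof}
The function $\lambda$ is upper semicontinuous and $\lambda(r)\le N+Cr$. This gives the first claim. Any optimal plans $\pi_j$ from $\mu$ to $\nu_j$ converge along a subsequence to an optimal plan $\pi$, and $\limsup\int\lambda(d)\dd\pi_j\le\int\lambda(d)\dd\pi$. A diagonal argument gives $\V(\pi)\le\liminf\V(\pi_j)$.
\end{proof}

Let $X$ be admissible and $\mu=\rho\m\in\PP(X)$ with $\rho\in L^2$. By \cite[Theorem 4.20 and Lemma 6.1]{AGSa}, the curve $\mu_\tau=\rho_\tau\m:=\Ph_\tau\mu$ is absolutely continuous in $\PP(X)$ on each interval $[0,T]$, and $\int_0^TI(\mu_\tau)\dd\tau<\infty$. By Cauchy--Schwarz, $\tau\mapsto(1+d_o)\nabla\rho_\tau$ is therefore locally integrable with values in $L^1(TX)$. Using cutoffs we get
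\begin{equation}\label{eq:weak}
\int\theta\dd\mu_t-\int\theta\dd\mu_s=-\int_s^t\!\int\ip{\nabla\theta}{\nabla\rho_\tau}\dd\m\dd\tau\qquad\text{if }\lip\theta\le C(1+d_o).
\end{equation}

The following statement is immediate from Fatou's lemma and Lebesgue's differentiation theorem.

\begin{lem}\label{lem:fatou}
Let $f$ be locally absolutely continuous on $(0,\infty)$, and let the measurable functions $b_j$ be locally bounded above, uniformly in $j$. If $f(t)-f(s)=\lim_j\int_s^tb_j$ for all dyadic $s<t$, then $f'\le\limsup_jb_j$ a.e.
\end{lem}

\subsection{The smooth case}\label{sub:smooth}
We use the following results of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite[Section 4]{CMS}. At almost every point $z$ of its source, an optimal map $F=\exp(\nabla\theta)$ avoids the cut locus and has differential $\dd F=YB$. Here
\[
Y=\dd(\exp_z)_{\nabla\theta(z)},\qquad B=\Hess_zc_{F(z)}+\Hess_z\theta\succeq0 .
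\]

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Assume (i), and write $F_i=\exp(\nabla\theta_i)$ and $\dd F_i=Y_iB_i$. Rauch's theorem gives $\|T_iY_i\|\le1$, so $|\dd F_i|_\kappa^2\preceq B_i^2$. Since the square root is operator monotone, $|\dd F_i|_\kappa\preceq B_i$. We have $(1-t)\nabla\theta_0+t\nabla\theta_1=0$ $\mu_t$-a.e., so the same relation holds for the Hessians at $\mu_t$-a.e.\ point. Hence
\[
(1-t)B_0+tB_1=(1-t)\Hess c_{F_0(z)}+t\Hess c_{F_1(z)}.
\]
Hessian comparison bounds this by the right side of \eqref{eq:matrix}. In constant curvature every step is an equality. The implication (ii)$\Rightarrow$(iii) is trivial.

Assume (iii). Fix $z$, orthonormal $u,e\in T_zM$, a small $r>0$, and $t\in(0,1)$. Choose a smooth $\vartheta$ with $\nabla\vartheta(z)=ru$ and $\Hess_z\vartheta=\frac1{2t}e\otimes e$. Put $F_0=\exp(-t\nabla\vartheta)$ and $F_1=\exp((1-t)\nabla\vartheta)$. At $z$, the matrices
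\[
B_0=\Hess c_{F_0(z)}-\tfrac12e\otimes e,\qquad B_1=\Hess c_{F_1(z)}+\tfrac{1-t}{2t}e\otimes e
\]
are positive definite. So, for $x,x'$ near $z$, the functions $\frac1tc_{F_0(x)}-\vartheta$ and $\frac1{1-t}c_{F_1(x')}+\vartheta$ are convex on a fixed small ball about $z$. They have critical points at $x$ and at $x'$, respectively. Call their minimal values $\alpha(x)$ and $\beta(x')$. Evaluating their sum at the point at time $t$ between $F_0(x)$ and $F_1(x')$ gives
\[
c(F_0(x),F_1(x'))\ge\alpha(x)+\beta(x'),\qquad\text{with equality for }x=x'.
\]
Thus every absolutely continuous $\mu$ supported near $z$ is the point at time $t$ on the geodesic between its images under the local diffeomorphisms $F_0$ and $F_1$. By continuity, the trace of \eqref{eq:matrix} holds at $z$.

Now let $t\to0$. Then $B_0\to\Id-\frac12e\otimes e$ and $tB_1\to\frac12e\otimes e$, and the right side of \eqref{eq:matrix} tends to $\Id$. With $n=\dim M$ we obtain
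\[
n-\frac12+\frac12\,\frac{r}{\sn_\kappa(r)}\,|\dd(\exp_z)_{ru}e|\le n.
\]
Since $|\dd(\exp_z)_{ru}e|=1-\sec(u,e)r^2/6+O(r^3)$, it follows that $\sec(u,e)\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:identify}]
(a) Fix $\varepsilon>0$ and a pair $(x_0,y_0)$ outside the cut locus. We claim that there are a neighborhood $U\times U'$ of this pair and a bounded Lipschitz map $\Phi:M\to\R^n$, smooth on $U'$, such that for $x\in U$
\[
|\Phi(y)-\Phi(y')|\le D_x(y,y')\quad(y,y'\in M),\qquad|\dd\Phi_yv|\ge(1-\varepsilon)|T_{x,y}v|\quad(y\in U').
\]
Indeed, in normal coordinates at $y_0$ the law of cosines gives $D_x(y,y')=(1+o(1))|T_{x_0,y_0}(y-y')|$ as $(x,y,y')\to(x_0,y_0,y_0)$. Moreover $D_x(y,y')$ stays away from zero if $(x,y)$ is near $(x_0,y_0)$ and $y'$ is not near $y_0$. So we can take $\Phi(y)=(1-\varepsilon/2)\Pi(T_{x_0,y_0}y)$, extended by zero. Here $\Pi$ is a $1$-Lipschitz map of $\R^n$ which is the identity near $0$ and vanishes outside a sufficiently small ball.

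Let $\pi_{p^j}\to\pi$ with $\int\|\nabla p^j\|\dd\mu$ bounded, and let $\omega$ be a vague limit of $\|\nabla p^j\|\mu$. The maps $u^j=\sum_ip_i^j\Phi(y_i^j)$ converge to $\Phi\circ F$ in $L^1(\mu)$. Taking $v_i=O\Phi(y_i^j)$, where $O:\R^n\to T_xM$ is any isometry, shows that the nuclear norm of $\dd u^j$ is at most $\|\nabla p^j\|$ on $U$. By lower semicontinuity of the total variation, $\Phi\circ F$ is locally $BV$ on $U\cap\{\rho>0\}$, and there $\omega$ dominates $\rho$ times its variation measure in the nuclear norm. The absolutely continuous part of a $BV$ derivative is the approximate differential. Hence $\dd\omega/\dd\mu\ge(1-\varepsilon)\Tr|\dd F|_\kappa$ $\mu$-a.e.\ on $U\cap F^{-1}(U')$. Countably many such sets cover $\mu$-almost all of $M$, and (a) follows.

(b) In the model space the vectors $v_i=-\nabla c_{y_i}(x)$ satisfy $|v_i-v_j|=D_x(y_i,y_j)$, and $\Delta c_y=\lambda(d_y)$. Integration by parts gives
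\[
\int\|\nabla p\|\dd\mu\ge\int\big[\lambda(d(x,y))+\ip{\nabla\log\rho}{\nabla c_y}(x)\big]\dd\pi_p(x,y).
\]
Let $\pi_p$ tend to the optimal plan, on which $\nabla\theta(x)=-\nabla c_y(x)$. We get $\cE(\mu,\nu)\le\int\ip{\nabla\theta}{\nabla\rho}$. The reverse inequality is Theorem \ref{thm:main}, whose proof does not use this proposition.
\end{proof}

\subsection{Main result}\label{sub:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{(i)$\Rightarrow$(ii).} First let $\nu$ be supported on $y_1,\dots,y_k$. By Kantorovich duality there are constants $b_i$ such that, with $f_i=b_i-c_{y_i}$, the function $\theta=\max_if_i$ is a Kantorovich potential. An optimal plan $\pi$ sends $x$ only to points $y_i$ with $f_i(x)=\theta(x)$. On $\{f_i=f_j\}$ we have $\nabla f_i=\nabla f_j$ a.e., so this set is null for $i\neq j$ by \eqref{eq:hinge}. Hence $\pi$ is induced by a map.

We smooth this map as in entropic optimal transport, setting
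\[
p_i=\frac{e^{\beta f_i}}{\sum_je^{\beta f_j}},\qquad\text{so that}\qquad\nabla p_i=\beta\sum_jp_ip_j(\nabla f_i-\nabla f_j).
\]
If $|v_i-v_j|\le D_x(y_i,y_j)$, then \eqref{eq:hinge} gives
\begin{align*}
\sum_i\ip{\nabla p_i}{v_i}&=\frac\beta2\sum_{i,j}p_ip_j\ip{\nabla f_i-\nabla f_j}{v_i-v_j}\\
&\le\frac\beta2\sum_{i,j}p_ip_j|\nabla f_i-\nabla f_j|^2=\sum_i\ip{\nabla p_i}{\nabla f_i}.
\end{align*}
The Laplacian comparison says that $-\int\ip{\nabla c_y}{\nabla\eta}\le\int\lambda(d_y)\eta$ for $0\le\eta\in\Lip_c(X)$. It extends to $\eta=\rho p_i$: approximate $\sqrt\rho$ in $W^{1,2}$ by Lipschitz functions, use cutoffs, and apply Fatou's lemma to the negative part of $\lambda$. All gradient terms are integrable, because $\mu\in\PP(X)$ and $I(\mu)<\infty$. Therefore
\begin{align*}
\int\|\nabla p\|\dd\mu&\le\sum_i\int\ip{\nabla(\rho p_i)}{\nabla f_i}-\sum_i\int p_i\ip{\nabla\rho}{\nabla f_i}\\
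&\le\sum_i\int\lambda(d_{y_i})p_i\dd\mu-\sum_i\int p_i\ip{\nabla\rho}{\nabla f_i}.
\end{align*}
As $\beta\to\infty$, $p_i$ tends a.e.\ to the indicator of $\{f_i=\theta\}$. Hence $\V(\pi)\le\int\lambda(d)\dd\pi-\int\ip{\nabla\rho}{\nabla\theta}$, which gives \eqref{eq:tangent}.

For compactly supported $\nu$, take finitely supported $\nu_j\to\nu$ with $\supp\nu_j\subseteq\supp\nu$. Normalize their potentials by $\theta_j(o)=0$. Then $\lip\theta_j\le C(1+d_o)$ uniformly. Along a subsequence $\theta_j\to\theta$ locally uniformly, and $\nabla\theta_j\to\nabla\theta$ weakly$^*$ in $L^\infty_{\rm loc}$. The limit is a Kantorovich potential from $\mu$ to $\nu$, and Lemma \ref{lem:usc} gives \eqref{eq:tangent}.

\medskip
\emph{(ii)$\Rightarrow$(iii).} Let $f(\tau)=\frac12\W^2(\mu_\tau,\nu)$, and suppose first that $\nu$ has compact support. For a.e.\ $\tau$, the function $f$ is differentiable at $\tau$, $I(\mu_\tau)<\infty$, and $\tau$ is a Lebesgue point of $s\mapsto(1+d_o)\nabla\rho_s\in L^1(TX)$. Let $\theta$ be the potential that (ii) provides for $(\mu_\tau,\nu)$. The function $s\mapsto f(s)+\int\theta\dd\mu_s$ is minimal at $\tau$. By \eqref{eq:weak},
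\[
f'(\tau)=\int\ip{\nabla\theta}{\nabla\rho_\tau}\le\cE(\mu_\tau,\nu).
\]
For general $\nu$, take compactly supported $\nu_j\to\nu$ with $\supp\nu_j\subseteq\supp\nu$. Apply Lemma \ref{lem:fatou} to the corresponding derivatives $f_j'$, and then Lemma \ref{lem:usc}.

\medskip
\emph{(iii)$\Rightarrow$(i). Step 1: the inequality at time zero.} Let $\rho\in\Lip_c(X)$ be a probability density, let $\nu$ be finitely supported, and let $\theta$ be a Kantorovich potential. We claim that
\begin{equation}\label{eq:zero}
\int\ip{\nabla\theta}{\nabla\rho}\le\limsup_{\tau\downarrow0}\cE(\mu_\tau,\nu).
\end{equation}
By the definition of a potential, $f(T)-f(0)\ge-\int\theta(\rho_T-\rho)$. Take $\xi\in\Lip_c(X)$ equal to $1$ on the $1$-neighborhood of $\supp\rho$. Since $\xi\theta$ and $\rho$ lie in $W^{1,2}$,
\[
-\int\xi\theta(\rho_T-\rho)=T\int\ip{\nabla\theta}{\nabla\rho}+o(T).
\]
The Davies--Gaffney estimate \cite{Sturm} states that $\|\rho_T\|_{L^2(A)}\le e^{-d(A,\supp\rho)^2/4T}\|\rho\|_{L^2}$. Summing over annuli and using the volume growth, we get $\int|(1-\xi)\theta|\rho_T=o(T)$. Integrating \eqref{eq:EVI} over $(0,T)$ and letting $T\to0$ proves \eqref{eq:zero}.

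For $\nu=\delta_y$ we may take $\theta=-c_y$. Since $\V\ge0$, \eqref{eq:zero} gives $\Delta c_y\le\lambda(d_y)$.

\smallskip
\emph{Step 2: two-point targets.} Fix $y\ne y'$ and put $g=c_y-c_{y'}$. Fix a compactly supported vector field $Z$ with $|Z|(x)\le D_x(y,y')$ and $\dv Z\in L^2$. Let $s\in\R$ satisfy $\m(\{g=s\})=0$, which excludes only countably many values. With $\mu=\rho\m$ as in Step 1, take
\[
\nu=\mu(\{g<s\})\,\delta_y+\mu(\{g>s\})\,\delta_{y'}.
\]
Then $\theta=-c_y+(g-s)_+$ is a Kantorovich potential. The unique optimal plan sends $\{g>s\}$ to $y'$ and the rest to $y$.

Let $\pi_\tau$ be any optimal plan from $\mu_\tau$ to $\nu$, and put $h_\tau(x)=\pi_\tau(\{y'\}|x)$. A soft map with weight $p'$ on $y'$ has $\|\nabla p\|=D_x(y,y')|\nabla p'|\ge\ip{\nabla p'}{Z}$. Integrating by parts and passing to the limit gives
\[
\V(\pi_\tau)\ge-\int h_\tau\dv(\rho_\tau Z).
\]
Here we used that $\dv(\rho_\tau Z)=\rho_\tau\dv Z+\ip{\nabla\rho_\tau}{Z}$ is integrable and vanishes a.e.\ on $\{\rho_\tau=0\}$.

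As $\tau\to0$ we have $\rho_\tau\to\rho$ in $L^1\cap W^{1,2}$, so $\dv(\rho_\tau Z)\to\dv(\rho Z)$ in $L^1$. By uniqueness of the limiting plan, $h_\tau\to\mathbf 1_{\{g>s\}}$ weakly$^*$ in $L^\infty(\mu)$. Now \eqref{eq:zero} yields
\begin{equation}\label{eq:level}
-\int\ip{\nabla c_y}{\nabla\rho}+\int_{\{g>s\}}\ip{\nabla g}{\nabla\rho}\le C\int\rho+\int_{\{g>s\}}\big(\rho\dv Z+\ip{\nabla\rho}{Z}\big).
\end{equation}
The constant $C$ depends only on $\kappa,N,y,y'$ and a bounded set containing $\supp\rho$. By homogeneity, \eqref{eq:level} holds for every nonnegative $\rho\in\Lip_c(X)$.

\smallskip
\emph{Step 3: concentrating on the jump.} Fix $0\le\eta\in\Lip_c(X)$ and $0\le\chi\in C_c^1(\R)$ with $\chi(0)=1$. Put $\chi_\varepsilon=\chi(\cdot/\varepsilon)$. Insert $\rho=\eta\,\chi_\varepsilon(g-s)$ in \eqref{eq:level} and integrate over $s\in\R$. At every point,
\[
\int_\R\chi_\varepsilon(g-s)\dd s=O(\varepsilon),\qquad\int_\R\chi_\varepsilon'(g-s)\dd s=0,\qquad\int_{-\infty}^g\chi_\varepsilon'(g-s)\dd s=-1.
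\]
We obtain $-\int\eta|\nabla g|^2\le-\int\eta\ip{\nabla g}{Z}+O(\varepsilon)$. Since $\varepsilon$ and $\eta$ are arbitrary,
\begin{equation}\label{eq:calib}
\ip{\nabla g}{Z}\le|\nabla g|^2\qquad\text{a.e.}
\end{equation}

Let $D_0>0$, and let $U$ be a bounded open set on which $D_x(y,y')>D_0$. Apply Lemma \ref{lem:dual} and \eqref{eq:calib} with weights in $\Lip_c(U)$ increasing to $D_0\mathbf 1_U$. This gives $D_0\int_U|\nabla g|\le\int_U|\nabla g|^2$. The function $x\mapsto D_x(y,y')$ is continuous on the open set $\{0<d_y,d_{y'}<\ell_\kappa\}$, which has full measure. Hence
\[
D_x(y,y')|\nabla g|\le|\nabla g|^2\qquad\text{a.e.}
\]
On $\{d_y\ne d_{y'}\}$ we have $|\nabla g|\ge|d_y-d_{y'}|>0$, so \eqref{eq:hinge} holds a.e.\ there. By Lemma \ref{lem:hinge}, $\curv\ge\kappa$.

\medskip
\emph{The case $\m=\mathcal H^n$.} An $n$-dimensional Alexandrov space with $\curv\ge\kappa$ and measure $\mathcal H^n$ is $\RCD((n-1)\kappa,n)$ \cite{Pet,ZZ,GKO}. It therefore satisfies $\Delta c_y\le\lambda(d_y)$ with $N=n$ \cite{Gigli15}.
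\end{proof}

\section{Intrinsic dimensional functional inequalities}\label{sec:ineq}

\subsection{Displacement convexity and HWI}
\begin{proof}[Proof of Corollary \ref{cor:HWI}]
By Lemma \ref{lem:usc} we may assume that $\nu_0$ and $\nu_1$ are finitely supported. Let $F_i$ and $\theta_i$ be the maps and potentials from the proof of (i)$\Rightarrow$(ii). Then $|\nabla\theta_i|(x)=d(x,F_i(x))$, and \eqref{eq:hinge} gives $|\nabla\theta_0-\nabla\theta_1|\ge d(F_0,F_1)$. So $w=(1-t)\nabla\theta_0+t\nabla\theta_1$ satisfies
\[
\int|w|^2\dd\mu=\int\big[(1-t)|\nabla\theta_0|^2+t|\nabla\theta_1|^2-t(1-t)|\nabla\theta_0-\nabla\theta_1|^2\big]\dd\mu\le\delta.
\]
Averaging the two inequalities \eqref{eq:tangent} gives $(1-t)\V(\mu,\nu_0)+t\V(\mu,\nu_1)\le N-\int\ip{w}{\nabla\rho}$. Now apply Cauchy--Schwarz.
\end{proof}

\subsection{Wasserstein contraction}
On $\RCD(K,N)$ spaces the heat kernel has two-sided Gaussian bounds, and its gradient has a Gaussian upper bound \cite{JLZ}.

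\begin{proof}[Proof of Theorem \ref{thm:contraction}]
(a) For $\tau>0$ the measures $\mu_\tau=\Ph_\tau\mu$ and $\nu_\tau=\Ph_\tau\nu$ have $L^2$ densities and full support. Put $f(s,t)=\frac12\W^2(\mu_s,\nu_t)$. Let $\tau_-\le\tau<\tau_+$ be the neighbors of $\tau$ in $2^{-j}\mathbb Z$, and set
\[
b_j(\tau)=\partial_1f(\tau,\tau_-)+\partial_2f(\tau_+,\tau).
\]
For dyadic $0<s<t$ and large $j$, the integral $\int_s^tb_j$ telescopes to $f(t,t)-f(s,s)$. By \eqref{eq:EVI}, $b_j(\tau)\le\cE(\mu_\tau,\nu_{\tau_-})+\cE(\nu_\tau,\mu_{\tau_+})$ for a.e.\ $\tau>2^{-j}$. Lemmas \ref{lem:fatou} and \ref{lem:usc} give \eqref{eq:contr}.

(b) Write $\mu_s=\rho_s\m$ and $\nu_s=\sigma_s\m$. Let $(\theta_\tau,\psi_\tau)$ be a conjugate optimal dual pair for $(\mu_\tau,\nu_\tau)$, so that $\psi_\tau(y)-\theta_\tau(x)\le c(x,y)$. These functions are uniformly Lipschitz, and
\[
f(\tau,\tau)-f(0,0)\le\int_0^\tau\!\int\big[\ip{\nabla\theta_\tau}{\nabla\rho_s}-\ip{\nabla\psi_\tau}{\nabla\sigma_s}\big]\dd\m\dd s.
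\]
Take a sequence $\tau\downarrow0$ realizing the upper derivative. After normalizing and passing to a subsequence, the pairs converge uniformly and weakly in $W^{1,2}$ to an optimal pair $(\theta,\psi)$ for $(\mu,\nu)$. The upper derivative is thus at most
\[
\int\ip{\nabla\theta}{\nabla\rho_0}+\int\ip{\nabla(-\psi)}{\nabla\sigma_0}.
\]
Here $\theta$ is a Kantorovich potential from $\mu$ to $\nu$, and $-\psi$ is one from $\nu$ to $\mu$. On an Alexandrov space the gradient of any potential is, almost everywhere for the source measure, the initial velocity of the unique optimal transport \cite{Ber}. So \eqref{eq:tangent} applies to both terms.
\end{proof}

\section{Intrinsic dimensional contraction characterizes the curvature bound}\label{sec:converse}

The proof of Theorem \ref{thm:main} kept one measure fixed and atomic, which is impossible when both measures diffuse. Instead we start the flows from $\delta_x$ and $\frac12(\delta_{y_1}+\delta_{y_2})$. The squared distance then decreases at order $\sqrt\tau$, and we read the hinge comparison off the coefficient.

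\subsection{Preliminaries}
We use the following facts about $\RCD(K,\infty)$ spaces \cite{AGSb,AGMR,Sav}. Heat flows start from any measure in $\PP(X)$. They are continuous in $\W$ on $[0,\infty)$, locally absolutely continuous on $(0,\infty)$, and have densities at positive times. For $u\in(0,1]$ and bounded Lipschitz $k\in W^{1,2}$,
\begin{equation}\label{eq:BE}
|\nabla\Ph_uk|\le e^{|K|u}\,\Ph_u|\nabla k|,\qquad|\nabla\Ph_uk|\le C\|k\|_\infty/\sqrt u.
\end{equation}
Optimal plans between absolutely continuous measures are unique and induced by maps \cite{RS}. For $k\in W^{1,2}$ the spectral theorem gives
\begin{equation}\label{eq:spectral}
\|\Ph_\tau k-k\|_{L^2}=o(\sqrt\tau).
\end{equation}

The next lemma is the semigroup interpolation argument of Bakry and Ledoux \cite{BL}.

\begin{lem}\label{lem:cov}
Let $k$ and $g$ be Lipschitz and constant outside a bounded set, with $0\le k\le1$. Let $L>0$, $q=(|\nabla g|-L)_+$ and $\tau\le1$. Covariances with respect to $\mu_\tau=\Ph_\tau\delta_x$ satisfy
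\begin{align}
|\Cov(k,g)|&\le2\tau e^{2|K|\tau}L\int|\nabla k|\dd\mu_\tau+C\sqrt\tau\,\Ph_\tau q(x),\label{eq:cov1}\\
|\Cov(k,g)|&\le C\sqrt\tau\,\|g\|_\infty\int|\nabla k|\dd\mu_\tau,\qquad\Var(g)\le C\tau\Lip(g)^2,\label{eq:cov2}
\end{align}
where $C$ depends only on $K$.
\end{lem}
\begin{proof}
Differentiating $u\mapsto\Ph_{\tau-u}(\Ph_uk\,\Ph_ug)$ gives
\[
\Cov(k,g)=2\int_0^\tau\Ph_{\tau-u}\ip{\nabla\Ph_uk}{\nabla\Ph_ug}(x)\dd u.
\]
This holds for every $x$, since both sides are continuous by the strong Feller property. For \eqref{eq:cov1}, use $|\nabla\Ph_ug|\le e^{|K|u}(L+\Ph_uq)$. In the term with $L$, bound $|\nabla\Ph_uk|$ by the first inequality in \eqref{eq:BE}. In the term with $q$, use the second. The bounds \eqref{eq:cov2} follow from \eqref{eq:BE} in the same way.
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of Theorem \ref{thm:converse}]
We prove (a) and (b) together. Fix distinct points $x_0,a_1,a_2,a_3$ for which \eqref{eq:four} is to be checked, and a small $\varepsilon>0$.

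\smallskip
\emph{Step 1: potentials.} Let $\pi_i$ be the optimal plan between the normalized restrictions of $\m$ to $B=B(x_0,\varepsilon)$ and to $B(a_i,\varepsilon)$. There are Lipschitz functions $\varphi_i,\psi_i$, constant outside a bounded set, such that
\begin{gather*}
\varphi_i(x)+\psi_i(y)\le c(x,y)\quad\text{on }X\times X,\qquad\text{with equality $\pi_i$-a.e.},\\
|\nabla\varphi_i|\le d(x_0,a_i)+2\varepsilon\quad\text{a.e.\ on }B.
\end{gather*}
To construct them, take an optimal dual function $\psi$ on $B(a_i,\varepsilon)$. Let $\varphi_i$ be the minimum of a large constant and $\inf_{y\in B(a_i,\varepsilon)}(c_y-\psi(y))$, and let $\psi_i=\inf_x(c_x-\varphi_i(x))$.

Put $g=\varphi_1-\varphi_2$. We will show that
\begin{equation}\label{eq:goal}
|\nabla g|\ge d_0\quad\text{a.e.\ on }B,\qquad\text{where }d_0\to D_{x_0}(a_1,a_2)\text{ as }\varepsilon\to0.
\end{equation}
The same then holds for the other two pairs. Evaluate the three gradients $\nabla\varphi_i$ at a typical point of $B$ and let $\varepsilon\to0$. A subsequential limit satisfies the hypotheses of Lemma \ref{lem:three}, and the theorem follows.

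\smallskip
\emph{Step 2: two curves of measures.} Glue $\pi_1$ and $\pi_2$ along their first marginal to get a random triple $\omega=(x,y_1,y_2)$. Let $\mu_\tau=\rho_\tau\m=\Ph_\tau\delta_x$ and $\nu_\tau=\frac12(\nu_\tau^1+\nu_\tau^2)$, where $\nu_0^i=\delta_{y_i}$ and $\nu_\tau^i$ is defined below. Put
\[
G(\tau)=\tfrac12\W^2(\delta_x,\nu_0)-\tfrac12\W^2(\mu_\tau,\nu_\tau).
\]
Let $V(\tau)$ be the nuclear variation of the optimal plan from $\mu_\tau$ to $\nu_\tau$. From now on $\tau\le1$, and constants may depend on $\varepsilon$ but not on $\tau$ or $\omega$. In both cases we will have $G(0+)=0$ and
\begin{equation}\label{eq:ode}
G'(\tau)\ge V(\tau)-C\quad\text{for a.e.\ }\tau,\qquad\int\psi_i\dd\nu_\tau^i=\Ph_\tau\psi_i(y_i)+O(\tau).
\end{equation}

In case (a), take $\nu_\tau^i=\Ph_\tau\delta_{y_i}$. Then \eqref{eq:ode} follows from \eqref{eq:contr}. Put $d_0=d(a_1,a_2)-4\varepsilon$.

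In case (b), let $\xi_i$ be a Lipschitz cutoff, equal to $1$ on $B(a_i,3\varepsilon/2)$ and supported in $B(a_i,2\varepsilon)$. Let $\nu_\tau^i$ be the normalization of $\xi_i^2\,\Ph_\tau\delta_{y_i}$, and write $\nu_\tau=\sigma_\tau\m$. The functions $\sqrt{\rho_\tau}$ and $\sqrt{\sigma_\tau}$ are Lipschitz. By the Gaussian bounds, the discarded mass is $O(\tau)$, which gives the second part of \eqref{eq:ode}. They also show that the heat kernel from $y_i$ and its gradient are uniformly bounded on $\{\nabla\xi_i\ne0\}$. The product rule therefore gives, for Lipschitz $\psi$,
\begin{equation}\label{eq:source}
\Big|\frac{\dd}{\dd\tau}\int\psi\dd\nu_\tau+\int\ip{\nabla\psi}{\nabla\sigma_\tau}\Big|\le C\Lip(\psi).
\end{equation}
By duality, $G$ is locally Lipschitz on $(0,1]$. Let $\tau$ be a point of differentiability, and let $(\theta,\psi)$ be a conjugate optimal dual pair at time $\tau$, as in Section \ref{sec:ineq}. Then
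\[
-G'(\tau)=\int\ip{\nabla\theta}{\nabla\rho_\tau}+\frac{\dd}{\dd s}\Big|_{s=\tau}\int\psi\dd\nu_s.
\]
The same pair bounds $\frac12\W^2(\Ph_s\mu_\tau,\Ph_s\nu_\tau)$ from below, with equality at $s=0$. So the hypothesis gives
\[
\int\ip{\nabla\theta}{\nabla\rho_\tau}-\int\ip{\nabla\psi}{\nabla\sigma_\tau}\le\cE(\mu_\tau,\nu_\tau)+\cE(\nu_\tau,\mu_\tau)\le C-V(\tau).
\]
Together with \eqref{eq:source} this proves \eqref{eq:ode}. In this case let $d_0$ be the infimum of $D_z(y,y')$ over $z\in B(x_0,3\varepsilon)$, $y\in B(a_1,2\varepsilon)$ and $y'\in B(a_2,2\varepsilon)$.

In both cases there is a Lipschitz $\chi:X\to[0,1]$, equal to $1$ on $B(a_1,2\varepsilon)$ and to $0$ on $B(a_2,2\varepsilon)$, such that
\begin{equation}\label{eq:chi}
d_0|\chi(y)-\chi(y')|\le D_z(y,y')\qquad\text{for }z\in B(x_0,3\varepsilon)\text{ and }y,y'\in\supp\nu_\tau.
\end{equation}

\smallskip
\emph{Step 3: the variation controls covariances.} Let $F$ be the optimal map from $\mu_\tau$ to $\nu_\tau$. Let $\zeta$ be a Lipschitz cutoff, equal to $1$ on $B(x_0,2\varepsilon)$ and supported in $B(x_0,3\varepsilon)$. Put
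\[
h=\zeta\cdot(\chi\circ F),\qquad\cT(\tau)=V(\tau)/d_0+\Lip(\zeta).
\]
For a soft map $p$, let $k$ be $\zeta$ times the $p$-average of $\chi$. In the definition of $\|\nabla p\|$, take each $v_i$ to be $d_0$ times the value of $\chi$ at the $i$-th point times a common unit vector. This is allowed by \eqref{eq:chi}, and it gives $|\nabla k|\le\|\nabla p\|/d_0+\Lip(\zeta)$. Hence $h$ is an $L^1(\mu_\tau)$ limit of Lipschitz functions $k^j$ with bounded support and values in $[0,1]$, such that $\liminf_j\int|\nabla k^j|\dd\mu_\tau\le\cT(\tau)$. Lemma \ref{lem:cov} now gives, for any $L>0$,
\begin{equation}\label{eq:covh}
|\Cov(h,g)|\le2\tau e^{2|K|\tau}L\,\cT(\tau)+C\sqrt\tau\,\Ph_\tau q(x),\qquad\Var(h)\le C\sqrt\tau\,\cT(\tau).
\end{equation}
For the second bound, apply \eqref{eq:cov2} to $k^j$ and $k^l$, and let $l\to\infty$ and then $j\to\infty$.

\smallskip
\emph{Step 4: the covariance controls the distance.} Let $w=\frac12\dd\nu_\tau^1/\dd\nu_\tau$, which takes values in $[0,1]$. Bound $c(z,F(z))$ from below by the average of $\varphi_i(z)+\psi_i(F(z))$, $i=1,2$, with weights $w(F(z))$ and $1-w(F(z))$. Since $\int w\circ F\dd\mu_\tau=\frac12$, integration gives
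\[
\tfrac12\W^2(\mu_\tau,\nu_\tau)\ge\frac12\sum_{i=1}^2\Big(\Ph_\tau\varphi_i(x)+\int\psi_i\dd\nu_\tau^i\Big)+\Cov(w\circ F,g).
\]
Also $\frac12\W^2(\delta_x,\nu_0)=\frac12\sum_i(\varphi_i(x)+\psi_i(y_i))$. Therefore
\begin{equation}\label{eq:G}
G(\tau)\le|\Cov(w\circ F,g)|+e_1,
\end{equation}
where
\[
e_1=\sum_{i=1}^2\big(|\Ph_\tau\varphi_i-\varphi_i|(x)+|\Ph_\tau\psi_i-\psi_i|(y_i)\big)+C\tau.
\]
In particular $G\le C\sqrt\tau+e_1$, by \eqref{eq:cov2}.

Next, $|\chi-w|\le w(1-\chi)+(1-w)\chi$. Hence
\[
\|h-w\circ F\|_{L^1(\mu_\tau)}\le e_2:=\int(1-\zeta)\dd\mu_\tau+\int(1-\chi)\dd\nu_\tau^1+\int\chi\dd\nu_\tau^2.
\]
For each $\omega$ we have $e_2\to0$ as $\tau\to0$, and $\Var(h)\to\frac14$. By Cauchy--Schwarz and \eqref{eq:cov2}, replacing $w\circ F$ by $h$ in \eqref{eq:G} costs at most $C\sqrt{\tau e_2}$. With \eqref{eq:covh} we arrive at
\begin{equation}\label{eq:GT}
G(\tau)\le2\tau e^{2|K|\tau}L\,\cT(\tau)+e(\tau),\qquad e=e_1+C\sqrt\tau\big(\sqrt{e_2}+\Ph_\tau q(x)\big).
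\end{equation}

\smallskip
\emph{Step 5: comparing coefficients.} Suppose that $A=\{x\in B:|\nabla g|(x)\le L\}$ has positive measure. Let $\E$ denote expectation over $\omega$ conditioned on $x\in A$. The laws of $x,y_1,y_2$ have bounded densities, so $\E e_1=o(\sqrt\tau)$ by \eqref{eq:spectral}. Since $q=0$ on $A$ and $\Ph_\tau q\to q$ in $L^2$, we have $\E\,\Ph_\tau q(x)\to0$. Dominated convergence handles $e_2$. Thus $\E e(\tau)=o(\sqrt\tau)$.

Let $\beta=\liminf_{T\downarrow0}\E G(T)/\sqrt T$. This is finite, because $G\le C\sqrt\tau+e_1$. By \eqref{eq:ode}, $G'\ge d_0\cT-C$ a.e., and in particular $G(T)\ge-CT$. The second bound in \eqref{eq:covh} and the limit $\Var(h)\to\frac14$ show that $\liminf_{T\downarrow0}G(T)/\sqrt T>0$ for each $\omega$. So $\beta>0$ by Fatou's lemma.

Finally, insert \eqref{eq:GT} into $G'\ge d_0\cT-C$, integrate, and take expectations:
\[
\E G(T)\ge\frac{d_0}{L}\int_0^Te^{-2|K|\tau}\,\frac{\E G(\tau)-o(\sqrt\tau)}{2\tau}\dd\tau-CT.
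\]
Since $\int_0^T\frac{\sqrt\tau}{2\tau}\dd\tau=\sqrt T$, this yields $\beta\ge(d_0/L)\beta$. Hence $L\ge d_0$, which proves \eqref{eq:goal}.
\end{proof}

\end{document}
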